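\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\ord}{ord}

\title{Repeated blocks of digits in several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that only finitely many integers have expansions of linear block complexity in two
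multiplicatively independent bases. This extends the theorem of Senge and Straus from integers with
few nonzero digits to integers whose digits are, for instance, Sturmian or automatic. It follows
from a sharp inequality: in pairwise coprime bases, the proportions of digits of a large integer that
lie in long repeated blocks add up to at most $1+\eps$. We also extend the gcd theorem of Bugeaud,
Corvaja, and Zannier to integers of linear complexity. The proofs rest on two inequalities for sums
of $S$-units with large coefficients, in which a coefficient is counted once however often it occurs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A large integer whose digits follow a simple rule in base $2$ should look random in base $3$.
Little of this has been proved. Erd\H os's conjecture \cite{Er79} that the ternary expansion of $2^k$
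contains the digit $2$ for all $k\geq 9$ is still open, and the known finiteness theorems use very
restrictive notions of simplicity. The model for them is due to Senge and Straus \cite{SS73}: only
finitely many integers have a bounded number of nonzero digits in two multiplicatively independent
bases. Stewart \cite{St80} made this effective. For much larger classes of integers, Glasscock,
Moreira, and Richter \cite{GMR} proved analogues of Furstenberg's transversality conjectures
\cite{Fu70}. Their results show that $O(X^\eps)$ integers up to $X$ are simple in both bases, and they
leave finiteness as a question (see Appendix \ref{app}).

We consider this question for the usual notion of a simple word. Let $P_b(n,\ell)$ denote the number of
distinct blocks of length $\ell$ in the base-$b$ expansion of a positive integer $n$. We say that $n$
is \emph{$C$-simple in base $b$} if $P_b(n,\ell)\leq C\ell$ for all $\ell\geq1$. An integer with at
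most $k$ nonzero digits is $(k+1)$-simple. The integers whose expansions occur in a given Sturmian,
automatic, or primitive morphic sequence are all $C$-simple for one value of $C$
\cite[Chap.~10]{AS03}.

\begin{prob}\label{prob}
Let $a,b\geq2$ be multiplicatively independent integers and let $C\geq1$. Are there only finitely many
integers that are $C$-simple in both bases?
\end{prob}

The answer is yes, and it comes from a result about all integers. Let $x_1\cdots x_N$, with
$x_1\neq0$, be the base-$b$ expansion of $n$. An interval $I\subset\{1,\ldots,N\}$ is a \emph{repeat}
if the block it carries also occurs further to the left, that is, if there is an integer $s$ with
$1\leq s<\min I$ such that $x_i=x_{i-s}$ for all $i\in I$. For $0<\delta\leq1$, set
$$
\rho_b(n,\delta):=\frac1N\,\#\{i : i \text{ belongs to a repeat of length at least }\delta N\}\,.
$$

\begin{thm}\label{thm:main}
Let $b_1,\ldots,b_r\geq2$ be integers, let $0<\delta\leq1$, and let $\eps>0$.
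\begin{itemize}
\item[(i)] If $b_1,\ldots,b_r$ are pairwise coprime, then for every sufficiently large $n$,
$$
\rho_{b_1}(n,\delta)+\cdots+\rho_{b_r}(n,\delta)\leq 1+\eps\,.
$$
\item[(ii)] For arbitrary bases, the same holds with $1+\eps$ replaced by $r+1-\kappa+\eps$, where
$$
\kappa:=\sum_{p\ \mathrm{prime}}\ \max_{1\leq i\leq r}\frac{\ord_p(b_i)\log p}{\log b_i}\,\cdot
$$
\end{itemize}
\end{thm}

Part (i) is optimal, however the total is divided between the bases. Indeed, let
$\tau_1+\cdots+\tau_r=1$ with $\tau_i>\delta$. The terminal zeros of
$n=\prod_i b_i^{\lfloor \tau_iL/\log b_i\rfloor}$ give $\rho_{b_i}(n,\delta)\geq\tau_i-o(1)$ as
$L\to\infty$. For the bases $2$ and $10$, Part (ii) gives the constant $1+\log_{10}2$, which is reached
in the limit by the powers of $10$ when $\delta<\log_{10}2$. For any two multiplicatively independent
bases we have $\kappa>1$, so the constant is smaller than $2$.

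Our second result says that integers that are repetitive in independent bases have no large common
divisor. Given the bases $a$ and $b$, let $\gcd^*(m,n)$ denote the largest divisor of $\gcd(m,n)$ that is
coprime to $\gcd(a,b)$. For coprime bases this is the usual gcd.

\begin{thm}\label{thm:maingcd}
Let $a,b\geq2$ be multiplicatively independent integers. There is a constant $c=c(a,b)$ such that, for
all $\delta,\theta\in(0,1]$, the inequality
$$
\gcd\nolimits^*(m,n)\leq\max(m,n)^{c\sqrt\theta}
$$
holds for all but finitely many pairs of positive integers with $\rho_a(m,\delta)\geq1-\theta$ and
$\rho_b(n,\delta)\geq1-\theta$.
\end{thm}

\begin{coro}\label{coro:simple}
Let $a,b\geq2$ be multiplicatively independent integers, let $C\geq1$, and let $\eps>0$.
\begin{itemize}
\item[(i)] Only finitely many integers are $C$-simple in both bases.
\item[(ii)] We have $\gcd^*(m,n)\leq\max(m,n)^\eps$ for all but finitely many pairs $(m,n)$ such that
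$m$ is $C$-simple in base $a$ and $n$ is $C$-simple in base $b$.
\end{itemize}
\end{coro}

The closest earlier result for integers is due to Bugeaud \cite{Bu26}. He proved that a large integer
whose expansion has small complexity cannot be composed of primes from a fixed finite set $S$, with a
power saving for its $S$-part. This covers Problem \ref{prob} when $n$ is a power of one of the bases;
see also Stephan \cite{Ste26} on the powers of $3$. We know of no earlier result that allows
arbitrary words of linear complexity in both bases. For irrational real numbers, Bugeaud and Kim
\cite{BK17} excluded two Sturmian expansions, and Adamczewski and Faverjon \cite{AF} excluded two
automatic ones. These two theorems concern infinite words and give no information on Problem
\ref{prob}. Earlier gcd bounds are discussed in Section \ref{sec:gcdstatement}.

There are three obstacles to a proof of Theorem \ref{thm:main}.
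\begin{itemize}
\item[(i)] The box principle provides a $C$-simple word with a repeat that covers a proportion of about
$1/C$ of it. One such repeat in each base is not contradictory, as the examples above show. Many repeats
must be used together.
\item[(ii)] Many repeats express $n$ as a long sum of terms $b^ey$ with few distinct coefficients $y$.
The usual applications of the Subspace Theorem lose a factor $y$ at each occurrence of $y$. The total loss
is then about $n$, as if there were no repeat.
\item[(iii)] The coefficients are unknown integers that may satisfy algebraic relations with one another
and with the powers of the bases. A statement with an exceptional subvariety is therefore not enough.
\end{itemize}
Theorems \ref{thm:cost} and \ref{thm:gcd} below remove these obstacles. The only deep result used in
their proofs is the Subspace Theorem. Because of it, our finiteness statements are ineffective.

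\subsection*{Organization of the paper}
Section \ref{sec:results} contains the two general inequalities, a comparison with earlier work, and an
outline of the method. We fix notation in Section \ref{sec:notation} and prepare two tools in Section
\ref{sec:tools}. Theorems \ref{thm:cost} and \ref{thm:gcd} are proved in Sections \ref{sec:proofcost}
and \ref{sec:proofgcd}. The results of this introduction are deduced in Section \ref{sec:digits}.
Appendix \ref{app} gives applications to invariant sets of integers, linear forms, and $S$-parts.

\section{Sums of powers with repeated coefficients}\label{sec:results}

\subsection{Decompositions and their cost}
A \emph{multiplier set} is a multiplicative monoid $M=\langle b_1,\ldots,b_k\rangle$ generated by
finitely many integers $b_i\geq2$. It contains $1$.

\begin{defi}
An \emph{$(M,t)$-decomposition} of a nonzero integer $n$ is an identity
$$
n=\pm\mu_1y_1\pm\cdots\pm\mu_sy_s\,,\qquad s\leq t\,,
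$$
where the \emph{multipliers} $\mu_l$ belong to $M$ and the \emph{coefficients} $y_l$ are positive
integers. Its \emph{size} is $\max_l\mu_ly_l$. Its \emph{cost} is the product of the \emph{distinct}
integers among $y_1,\ldots,y_s$.
\end{defi}

For example, $2^{3k}y+2^{2k}y'+2^ky'+y$ has cost $yy'$ when $y\neq y'$.

The \emph{profile} of an integer $\mu\geq2$ is the probability vector
$(\ord_p(\mu)\log p/\log\mu)_p$, indexed by the primes. Let $\Delta(M)$ be the convex hull of the
profiles of the generators of $M$. It is compact, and it contains the profile of every element of
$M\setminus\{1\}$. Set
$$
\kappa(M_1,\ldots,M_r):=\min\Big\{\sum_p\max_{1\leq i\leq r}\alpha_{i,p}\ :\
\alpha_i\in\Delta(M_i),\ 1\leq i\leq r\Big\}\,.
$$
This number lies in $[1,r]$. It equals $r$ when the sets $M_i$ involve pairwise disjoint sets of primes,
and it equals $1$ only when the sets $\Delta(M_i)$ have a common point. For $M_i=\langle b_i\rangle$ it is
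the number $\kappa$ of Theorem \ref{thm:main}.

\subsection{The cost inequality}

\begin{thm}[Cost]\label{thm:cost}
Let $M_1,\ldots,M_r$ be multiplier sets, let $\kappa=\kappa(M_1,\ldots,M_r)$, let $t\geq1$ be an
integer, and let $\eps>0$. There is a constant $c>0$ with the following property. If a nonzero integer
$n$ has, for each $i$, an $(M_i,t)$-decomposition of cost $Y_i$ and of size at most $H$, then
$$
Y_1\cdots Y_r\geq c\,|n|^{\kappa-1}H^{-\eps}\,.
$$
\end{thm}

No condition on vanishing subsums is needed, and the exponent does not depend on $t$. When $\kappa=r$ the
exponent is optimal, since $n=\mu_1\cdots\mu_r$ has decompositions of costs $n/\mu_i$.

Inequalities in which each occurrence of a coefficient is counted are classical; see Evertse \cite{Ev84}.
Two special cases of Theorem \ref{thm:cost} show the difference.

\subsubsection*{No repeated coefficient}
Write $3^k=2^ky\pm z$, where $y$ is the integer nearest to $(3/2)^k$. The two sides have costs $1$ and at
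most $yz$. We obtain $z/2^k\gg 3^{-\eps k}$, which is Mahler's theorem \cite{Ma57} on the distance from
$(3/2)^k$ to the integers.

\subsubsection*{One repeated coefficient}
Let $a$ and $b$ be coprime, and let $n$ be the least common multiple of $a^k-1$ and $b^k-1$. Then
$n=a^ky-y=b^ky'-y'$ with $yy'=n/\gcd(a^k-1,b^k-1)$. We obtain $\gcd(a^k-1,b^k-1)\ll e^{\eps k}$, which is
the theorem of Bugeaud, Corvaja, and Zannier \cite{BCZ} for coprime bases.

\subsection{The gcd inequality}\label{sec:gcdstatement}

\begin{thm}[Common divisors]\label{thm:gcd}
Let $a,b\geq2$ be multiplicatively independent integers. There is a constant $c_0=c_0(a,b)\geq1$ with the
following property. Let $t\geq1$ be an integer, let $0<\theta\leq1$, and let $H$ be sufficiently large in
terms of $a,b,t,\theta$. Suppose that $m$ has an $(\langle a\rangle,t)$-decomposition and $n$ has a
$(\langle b\rangle,t)$-decomposition, both of size at most $H$, and that the product of their costs is at
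most $H^\theta$. Then
$$
\gcd\nolimits^*(m,n)\leq H^{c_0\sqrt\theta}\,.
$$
\end{thm}

Corvaja and Zannier \cite{CZ05} extended the result of \cite{BCZ} to coprime polynomials in two $S$-units,
and Levin \cite{Le19} extended it to any number of variables. Grieve and Wang \cite{GW20} allowed moving
coefficients of negligible height. Xiao \cite{Xi21} treated almost $S$-units and obtained a square-root
dependence like the one above. His bound holds outside a Zariski closed set, with a constant that grows
with the degrees and with the number of variables. Theorem \ref{thm:gcd} is limited to polynomials in
separate sets of $S$-units, but it has no exceptional set and $c_0$ does not depend on $t$. We need this
last property because, for $C$-simple integers, $t$ grows as $\theta$ tends to $0$.

\subsection{Main new ingredients}
We start from an infinite sequence of counterexamples and view it as a single point over a ring of
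sequences, in the spirit of Robinson and Roquette \cite{RR75}. All dimensions are then computed modulo the
unknown relations that hold along the sequence. Adamczewski and Faverjon \cite{AF} count dimensions in this
way in Mahler's method, and our Lemma \ref{lem:growth} adapts their estimate for the effect of doubling a
degree. We also use two familiar devices. The first is to multiply an identity by a long list of $S$-units
before applying the Subspace Theorem, as in \cite{CZ02,BCZ}. The second is to choose, at each place, a basis
adapted to a weighted family of monomials, as in \cite{EF02,CZ05,Le19}.

The new step in the proof of Theorem \ref{thm:cost} is an exchange argument. We complete a list of multiples
of $n$ to a basis, using monomials that are as small as possible. In this basis, each multiple of $n$ can be
replaced by a single term coming from the $i$th decomposition. The minimality forces these terms to be as
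large, on average, as the multiples they replace. Their multipliers are therefore small at the primes of
$M_i$, and this gives the sharp exponent.

The new step in the proof of Theorem \ref{thm:gcd} replaces the Hilbert function of two coprime polynomials,
which the unknown relations make unavailable. We bound the exponents of $a$ and of $b$ separately, using that
multiplication by $n$ does not change the former and multiplication by $m$ does not change the latter.

\section{Notation}\label{sec:notation}

We write $\N=\{0,1,2,\ldots\}$. The letter $p$ always denotes a prime, and $v$ denotes a place of $\Q$.
Absolute values are normalized by $|p|_p=1/p$, and $|\cdot|_\infty$ is the usual one. The maximum norm is
denoted by $\|\cdot\|$. Vector spaces, spans, and dimensions are over $\Q$. For $\mathbf f\in\N^d$ we set
$|\mathbf f|=f_1+\cdots+f_d$ and $\mathbf y^{\mathbf f}=y_1^{f_1}\cdots y_d^{f_d}$.

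If $\Omega$ is a finite subset of a commutative ring with $1\in\Omega$, then $\Omega^T$ denotes the set of
products of $T$ elements of $\Omega$. These sets increase with $T$, and
\begin{equation}\label{eq:poly}
\#\Omega^T\leq(T+1)^{\#\Omega}\,.
\end{equation}

\section{The Subspace Theorem and weighted bases}\label{sec:tools}

\subsection{The Subspace Theorem along a sequence}
We use the theorem of Schmidt and Schlickewei in the following form; see \cite{Sc77} or the survey
\cite{Bi08}.

\begin{thm}[Subspace Theorem]\label{thm:subspace}
Let $S$ be a finite set of places of $\Q$ containing $\infty$, and let $\eps>0$. For each $v\in S$, let
$F_{v,1},\ldots,F_{v,D}$ be linearly independent linear forms in $D$ variables with rational coefficients.
Then the nonzero points $\mathbf x\in\Z^D$ such that
$$
\prod_{v\in S}\prod_{i=1}^D|F_{v,i}(\mathbf x)|_v\leq\|\mathbf x\|^{-\eps}
$$
lie in finitely many proper subspaces of $\Q^D$, apart from finitely many points.
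\end{thm}

Let $(L_\nu)_{\nu\geq1}$ be a sequence of positive real numbers tending to infinity. Fix a nonprincipal
ultrafilter on the positive integers. We say that a property holds for \emph{almost all} $\nu$ if it holds on
a set of the ultrafilter. A sequence that takes finitely many values is constant for almost all $\nu$, and a
bounded real sequence has a limit along the ultrafilter. All limits in $\nu$ are taken in this sense.

Let $\cZ$ be the ring of integer sequences $(z_\nu)$ with $\log(1+|z_\nu|)=O(L_\nu)$, where two sequences are
identified if they agree for almost all $\nu$. It is an integral domain containing $\Z$. Set
$\cR:=\cZ\otimes\Q$. For a nonzero $z\in\cR$ and a place $v$, define the real number
$$
\lambda_v(z):=\lim_\nu\frac{\log|z_\nu|_v}{L_\nu}\,,
$$
and set $\lambda_v(0):=-\infty$. Since $L_\nu\to\infty$, the function $\lambda_v$ vanishes on $\Q^*$. At every
place, including $\infty$, we have
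\begin{equation}\label{eq:ultra}
\lambda_v(zz')=\lambda_v(z)+\lambda_v(z')\,,\qquad
\lambda_v(z+z')\leq\max(\lambda_v(z),\lambda_v(z'))\,.
\end{equation}
Moreover, $\lambda_p(z)\leq0\leq\lambda_\infty(z)$ for $z\neq0$.

Suppose that $\mu\in\cZ$ is represented by a sequence in a multiplier set $M$. Taking the limit of the
profiles, we find $\alpha\in\Delta(M)$ such that
\begin{equation}\label{eq:profile}
\lambda_p(\mu)=-\alpha_p\lambda_\infty(\mu)\quad\text{for all }p\,.
\end{equation}
If $\mu=1$, any $\alpha$ will do. In particular, $\sum_{v\in S}\lambda_v(\mu)=0$ when $S$ contains $\infty$
and the primes of $M$.

\begin{lem}\label{lem:subspace}
Let $S$ be a finite set of places containing $\infty$, and let $W\subset\cR$ be a vector space of finite
dimension. For each $v\in S$, let $\cB_v$ be a basis of $W$. Then
\begin{equation}\label{eq:subspace}
\sum_{v\in S}\sum_{z\in\cB_v}\lambda_v(z)\geq0\,.
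\end{equation}
If $W\subset g\cR$, where $g\in\cZ$ satisfies $\lambda_p(g)=0$ for all $p\in S$, then this sum is at least
$\lambda_\infty(g)\dim W$.
\end{lem}

\begin{proof}
Suppose that the sum equals $-2\eta<0$. Choose a basis $z_1,\ldots,z_D$ of $W$ in $\cZ$, and let
$\mathbf z_\nu\in\Z^D$ be the vector of the $\nu$th terms. There is $A>0$ such that
$1\leq\|\mathbf z_\nu\|\leq e^{AL_\nu}$ for almost all $\nu$. The elements of $\cB_v$ are of the form
$F_{v,i}(z_1,\ldots,z_D)$, for independent rational linear forms $F_{v,1},\ldots,F_{v,D}$. For almost all
$\nu$,
$$
0<\prod_{v\in S}\prod_{i=1}^D|F_{v,i}(\mathbf z_\nu)|_v\leq e^{-\eta L_\nu}
\leq\|\mathbf z_\nu\|^{-\eta/A}\,.
$$
The product tends to $0$, so $\mathbf z_\nu$ avoids any given finite set for almost all $\nu$. By Theorem
\ref{thm:subspace}, one proper subspace of $\Q^D$ contains $\mathbf z_\nu$ for almost all $\nu$. Hence
$z_1,\ldots,z_D$ are linearly dependent, a contradiction. For the last assertion, apply \eqref{eq:subspace} to
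$g^{-1}W\subset\cR$.
\end{proof}

\subsection{Weighted bases}\label{sec:weights}
Let $V$ be a vector space spanned by a finite family $(e_\xi)_{\xi\in\Xi}$, and let $w:\Xi\to\R$ be a weight
function. The \emph{level} $\lev_w(z)$ of a nonzero $z\in V$ is the least $x$ such that $z$ lies in the span of
the vectors $e_\xi$ with $w(\xi)\leq x$. Let $W\subset V$ be a subspace. A \emph{complement} of $W$ is a set
$\Gamma\subset\Xi$ such that $(e_\xi)_{\xi\in\Gamma}$ maps to a basis of $V/W$. Set
$$
\deg_w(W):=\min_{\cB}\sum_{z\in\cB}\lev_w(z)\,,\qquad
\phi_w(W):=\min_{\Gamma}\sum_{\xi\in\Gamma}w(\xi)\,,
$$
where $\cB$ runs over the bases of $W$ and $\Gamma$ over its complements. The next lemma is the standard
additivity of the degree of filtered vector spaces.

\begin{lem}\label{lem:weights}
We have $\deg_w(W)=\phi_w(0)-\phi_w(W)$.
\end{lem}

\begin{proof}
Let $x_1<\cdots<x_s$ be the values of $w$. For a space $E$ with a filtration
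$0=E_0\subset E_1\subset\cdots\subset E_s=E$, give level $x_i$ to the elements of $E_i\setminus E_{i-1}$, and set
$$
d(E):=\sum_{i=1}^s x_i\dim(E_i/E_{i-1})=x_s\dim E-\sum_{i=1}^{s-1}(x_{i+1}-x_i)\dim E_i\,.
$$
A basis of $E$ has at most $\dim E_i$ elements in $E_i$, and some basis has exactly that many for all $i$. Hence
$d(E)$ is the least total level of a basis of $E$.

Filter $V$ by the spans of the vectors $e_\xi$ with $w(\xi)\leq x_i$. Give $W$ the induced filtration and $V/W$
the quotient filtration. Dimensions add up at each step, so $d(V)=d(W)+d(V/W)$. Also, $d(W)=\deg_w(W)$.

A nonzero image of $e_\xi$ in $V/W$ has level at most $w(\xi)$, so $\phi_w(W)\geq d(V/W)$. Now go through $\Xi$
by increasing weight, and keep each index whose vector is independent, modulo $W$, of those already kept. This
gives a complement of total weight $d(V/W)$. Thus $d(V/W)=\phi_w(W)$. The case $W=0$ gives $d(V)=\phi_w(0)$.
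\end{proof}

\section{Proof of Theorem \ref{thm:cost}}\label{sec:proofcost}

Suppose that no constant $c$ works. For each $\nu\geq1$, choose a counterexample to the inequality with
$c=1/\nu$, and let $n_\nu$ and $H_\nu$ be the corresponding values of $n$ and $H$. Costs are at least $1$ and
$|n_\nu|\leq tH_\nu$, so $H_\nu\to\infty$. We discard finitely many $\nu$ and form the ring $\cR$ with
$L_\nu:=\log H_\nu$. Let $S$ consist of $\infty$ and the primes of $M_1,\ldots,M_r$.

The numbers of terms, the signs, and the equalities between coefficients are the same for almost all $\nu$. We
thus obtain a nonzero $n\in\cZ$ and, for each $i$, an identity
\begin{equation}\label{eq:dec}
n=\sum_l\pm\mu_{i,l}\,y_{j(i,l)}\,,\qquad j(i,l)\in J_i\,.
\end{equation}
Here $\mu_{i,l}$ is represented by a sequence in $M_i$, and $(y_j)_{j\in J_i}$ lists the distinct coefficients of
the $i$th decomposition. We take the index sets $J_i$ to be disjoint, and we let $J$ be their union. Set
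$h_j:=\lambda_\infty(y_j)\geq0$. Our assumption gives
\begin{equation}\label{eq:assumption}
\sum_{j\in J}h_j\leq(\kappa-1)\lambda_\infty(n)-\eps\,.
\end{equation}
We contradict this in four steps.

\subsection{First step: the auxiliary spaces}
Let $\Omega$ consist of $1$ and all the $\mu_{i,l}$. Let $U_T$ be the span of $\Omega^T$, and set
$D_T:=\dim U_T$. By \eqref{eq:poly}, the nondecreasing sequence $D_T$ has polynomial growth. Hence
\begin{equation}\label{eq:folner}
\liminf_{T\to\infty}D_{T+1}/D_T=1\,.
\end{equation}
Every product $\gamma$ of elements of $\Omega$ satisfies
\begin{equation}\label{eq:unit}
\sum_{v\in S}\lambda_v(\gamma)=0\,.
\end{equation}

Fix $T\geq1$ and a basis $G\subset\Omega^T$ of $U_T$. Set
$$
\Xi:=\Omega^{T+1}\times J\,,\qquad e_{(\gamma,j)}:=\gamma y_j\,,\qquad
w(\gamma,j):=\lambda_\infty(\gamma)+h_j\,.
$$
Let $V$ be the span of the family $(e_\xi)$. By \eqref{eq:dec}, it contains $W:=nU_T$, which has the basis $nG$.
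Choose a complement $\Gamma$ of $W$ whose total weight is minimal, that is, equal to $\phi_w(W)$. Then $nG$ and
$(e_\xi)_{\xi\in\Gamma}$ together form a basis $\cB_\infty$ of $V$.

\subsection{Second step: a lower bound for $\deg_w(W)$}
Every basis of $W$ is of the form $n\cB$, where $\cB$ is a basis of $U_T$. Apply Lemma \ref{lem:subspace} to
$U_T$, with the basis $\cB$ at $\infty$ and the basis $G$ at each prime of $S$. By \eqref{eq:unit}, this gives
$$
\sum_{z\in\cB}\lambda_\infty(z)\geq\sum_{\gamma\in G}\lambda_\infty(\gamma)\,.
$$
By \eqref{eq:ultra}, we have $\lev_w(z)\geq\lambda_\infty(z)$ for every nonzero $z\in V$. Lemma \ref{lem:weights}
now yields
\begin{equation}\label{eq:degW}
\phi_w(0)-\phi_w(W)=\deg_w(W)\geq D_T\lambda_\infty(n)+\sum_{\gamma\in G}\lambda_\infty(\gamma)\,.
\end{equation}

\subsection{Third step: the exchange}
Fix $i$. In the exterior product of the elements of $\cB_\infty$, expand each factor $n\gamma$ by the $i$th
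identity \eqref{eq:dec}. The product is nonzero, so one term of the expansion is nonzero. We can therefore choose
indices $l(\gamma)$, for $\gamma\in G$, such that the vectors
$$
\gamma\,\mu_{i,l(\gamma)}\,y_{j(i,l(\gamma))}\quad(\gamma\in G)\qquad\text{and}\qquad e_\xi\quad(\xi\in\Gamma)
$$
form a basis $\cB^{(i)}$ of $V$. The vectors of the first kind are the $e_\xi$ with $\xi$ in a set
$\Gamma_i\subset\Omega^{T+1}\times J_i$. This set has $D_T$ elements and is disjoint from $\Gamma$. Set
$$
\pi_i:=\prod_{\gamma\in G}\mu_{i,l(\gamma)}\,,\qquad E_i:=\sum_{(\gamma,j)\in\Gamma_i}h_j\,.
$$
The set $\Gamma\cup\Gamma_i$ is a complement of $0$, so its total weight is at least $\phi_w(0)$. That is,
$$
\phi_w(W)+\sum_{\gamma\in G}\lambda_\infty(\gamma)+\lambda_\infty(\pi_i)+E_i\geq\phi_w(0)\,.
$$
Comparing with \eqref{eq:degW}, we obtain
\begin{equation}\label{eq:pi}
\lambda_\infty(\pi_i)\geq D_T\lambda_\infty(n)-E_i\,.
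\end{equation}

By \eqref{eq:profile}, there is $\alpha_i\in\Delta(M_i)$ such that
$\lambda_p(\pi_i)=-\alpha_{i,p}\lambda_\infty(\pi_i)$ for all $p$. For each $p\in S$, choose an index $i(p)$ that
maximizes $\alpha_{i,p}$. Then $\sum_{p\in S}\alpha_{i(p),p}\geq\kappa$. Since each $\alpha_i$ is a probability
vector and $E_i\geq0$, Inequality \eqref{eq:pi} gives
\begin{equation}\label{eq:gain}
\sum_{p\in S}\lambda_p(\pi_{i(p)})\leq-\kappa D_T\lambda_\infty(n)+\sum_{i=1}^rE_i\,.
\end{equation}

\subsection{Fourth step: contradiction}
Apply Lemma \ref{lem:subspace} to $V$, with the basis $\cB_\infty$ at $\infty$ and the basis $\cB^{(i(p))}$ at
each $p\in S$. We use \eqref{eq:unit} and the inequalities $\lambda_p(y_j)\leq0$. An index $(\gamma,j)\in\Gamma$
appears at every place, and it contributes at most $h_j$ in total. The other vectors contribute at most
$D_T\lambda_\infty(n)+\sum_{p\in S}\lambda_p(\pi_{i(p)})$. By \eqref{eq:gain}, we get
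$$
(\kappa-1)D_T\lambda_\infty(n)\leq\sum_{(\gamma,j)\in\Gamma}h_j+\sum_{i=1}^r\ \sum_{(\gamma,j)\in\Gamma_i}h_j\,.
$$
Let $j\in J_i$. The occurrences of $h_j$ on the right correspond to the elements $(\gamma,j)$ of
$\Gamma\cup\Gamma_i$. The associated vectors $\gamma y_j$ belong to the basis $\cB^{(i)}$ and to the space
$y_jU_{T+1}$, so there are at most $D_{T+1}$ of them. Hence
$$
(\kappa-1)\lambda_\infty(n)\leq\frac{D_{T+1}}{D_T}\sum_{j\in J}h_j\,.
$$
This holds for every $T\geq1$. By \eqref{eq:folner}, it contradicts \eqref{eq:assumption}. \qed

\section{Proof of Theorem \ref{thm:gcd}}\label{sec:proofgcd}

Let $S$ consist of $\infty$ and the primes dividing $ab$. We begin with a lemma in the plane, which is the source
of the constant $c_0$.

\subsection{Heights and widths}
Let $\alpha$ and $\alpha'$ be the profiles of $a$ and $b$. They are distinct, because $a$ and $b$ are
multiplicatively independent. Define linear forms on $\R^2$ by
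$$
u_\infty(x):=x_1+x_2\,,\qquad u_p(x):=-\alpha_px_1-\alpha'_px_2\quad(p\in S)\,.
$$
Their sum is zero, and their only common zero is the origin. For a nonempty finite set $\Sigma\subset\R^2$, set
$$
\hgt(\Sigma):=-\sum_{v\in S}\min_{x\in\Sigma}u_v(x)\,,\qquad
\wid_i(\Sigma):=\max_{x\in\Sigma}x_i-\min_{x\in\Sigma}x_i\quad(i=1,2)\,.
$$

\begin{lem}\label{lem:width}
There is a constant $c_1=c_1(a,b)>0$ such that, for every $\Sigma$,
$$
0\leq\hgt(\Sigma)\leq\wid_1(\Sigma)+\wid_2(\Sigma)\leq c_1\hgt(\Sigma)\,.
$$
\end{lem}

\begin{proof}
On $\Sigma$ we have $-\min u_\infty\leq-\min x_1-\min x_2$ and
$-\min u_p\leq\alpha_p\max x_1+\alpha'_p\max x_2$. Adding these gives the middle inequality. For
$x,x'\in\Sigma$, the relation $\sum_vu_v=0$ gives
$$
\hgt(\Sigma)\geq-\sum_{v\in S}\min(u_v(x),u_v(x'))=\frac12\sum_{v\in S}|u_v(x-x')|\,.
$$
The right-hand side is a norm of $x-x'$, and the other two inequalities follow.
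\end{proof}

\subsection{The key lemma}

\begin{lem}\label{lem:key}
Under the assumptions of Theorem \ref{thm:gcd}, the largest divisor $g$ of $\gcd(m,n)$ that is coprime to $ab$
satisfies $g\leq H^{c_2\sqrt\theta}$, where $c_2:=256c_1+49$.
\end{lem}

Suppose that this fails for some $t$ and $\theta$, along a sequence of examples with $H_\nu\to\infty$. Form the
ring $\cR$ with $L_\nu:=\log H_\nu$. We obtain nonzero elements $m,n,g\in\cZ$ such that $m,n\in g\cR$,
$\lambda_p(g)=0$ for $p\in S$, and
\begin{equation}\label{eq:biggcd}
\lambda_\infty(g)\geq c_2\sqrt\theta\,.
\end{equation}

\subsubsection{First step: cutting the coefficients}
Set $\eta:=\theta/t$ and $d:=4t$. When $H$ is large, the interval $[H^{\eta/2},H^\eta]$ contains a power $a'$ of
$a$ and a power $b'$ of $b$. Expand the coefficients of $m$ in base $a'$, and those of $n$ in base $b'$. A
coefficient $y$ has at most $1+2\log y/(\eta\log H)$ digits. Each decomposition has at most $t$ distinct
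coefficients, and the product of the costs is at most $H^\theta$. So there are at most $2t+2\theta/\eta=d$ digits in
all. We substitute these expansions, omit the zero digits, and pass to $\cZ$.

This gives nonzero $y_1,\ldots,y_d\in\cZ$ with $\lambda_\infty(y_j)\leq\eta$, where the list is completed by $1$'s
if needed. It also gives finite sets $\Omega_a,\Omega_b\subset\cZ$ such that
\begin{equation}\label{eq:mn}
\begin{aligned}
m&\in\operatorname{span}\{\mu y_j:\mu\in\Omega_a,\ 1\leq j\leq d\}\,,\\
n&\in\operatorname{span}\{\mu y_j:\mu\in\Omega_b,\ 1\leq j\leq d\}\,.
\end{aligned}
\end{equation}
The elements of $\Omega_a$ are sequences of powers of $a$, those of $\Omega_b$ are sequences of powers of $b$, and
all of them satisfy $0\leq\lambda_\infty(\mu)\leq1$.

Set $\Omega:=\{1\}\cup\Omega_a\cup\Omega_b$. A product $\gamma$ of elements of $\Omega$ can be written uniquely as
$\gamma_a\gamma_b$, where $\gamma_a$ and $\gamma_b$ are sequences of powers of $a$ and of $b$. Set
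$\sigma(\gamma):=(\lambda_\infty(\gamma_a),\lambda_\infty(\gamma_b))\in\R^2$. Then
\begin{equation}\label{eq:sigma}
\lambda_v(\gamma)=u_v(\sigma(\gamma))\quad\text{for all }v\in S\,.
\end{equation}

\subsubsection{Second step: choice of the degrees}
Let $V(T,k)$ be the span of the elements $\gamma\mathbf y^{\mathbf f}$ with $\gamma\in\Omega^T$ and
$|\mathbf f|\leq k$. Set
$$
q:=\lceil\theta^{-1/2}\rceil\,,\qquad K:=qd\,,\qquad\beta:=16\sqrt\theta\,.
$$
Since $\theta^{-1/2}\leq q\leq2\theta^{-1/2}$, we have
\begin{equation}\label{eq:beta}
2K\eta=8q\theta\leq\beta\qquad\text{and}\qquad 15/q\leq\beta\,.
\end{equation}

\begin{lem}\label{lem:growth}
There are integers $T\geq2$ and $1\leq k\leq2K$ such that
$$
\dim V(T,k)\leq(1+15/q)\dim V(T-1,k-1)\,.
$$
\end{lem}

\begin{proof}
By \eqref{eq:poly}, $\dim V(T,K)$ has polynomial growth in $T$. So there is $T_0\geq1$ with
$\dim V(T_0+K,K)\leq2\dim V(T_0,K)$.

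If $|\mathbf f|\leq2K$, division by $q$ gives $\mathbf f=q\mathbf f'+\mathbf f''$ with $|\mathbf f'|\leq2d$ and
$|\mathbf f''|\leq K$. There are $\binom{3d}{d}\leq8^d$ possible vectors $\mathbf f'$. Hence $V(T_0+K,2K)$ lies in
the sum of at most $8^d$ spaces $\mathbf y^{q\mathbf f'}V(T_0+K,K)$, and
$$
\dim V(T_0+K,2K)\leq16^d\dim V(T_0,K)\,.
$$
In the chain $V(T_0+j,K+j)$, $0\leq j\leq K$, one of the $K$ steps must therefore multiply the dimension by at most
$16^{d/K}=16^{1/q}$. By convexity, $16^{1/q}\leq1+15/q$.
\end{proof}

Fix such $T$ and $k$. Set $V:=V(T,k)$, $V':=V(T-1,k-1)$, $D:=\dim V'$, and
$$
W:=mV'+nV'\,.
$$
By \eqref{eq:mn}, we have $W\subset V\cap g\cR$. Multiplication by $n$ is injective, so Lemma \ref{lem:growth} and
\eqref{eq:beta} give
\begin{equation}\label{eq:dims}
D\leq\dim W\leq\dim V\leq\min(16,1+\beta)\,D\,.
\end{equation}

\subsubsection{Third step: application of the Subspace Theorem}
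We use Section \ref{sec:weights} with the family $e_{(\gamma,\mathbf f)}:=\gamma\mathbf y^{\mathbf f}$, where
$\gamma\in\Omega^T$ and $|\mathbf f|\leq k$. A linear form $u$ on $\R^2$ defines the weight
$(\gamma,\mathbf f)\mapsto u(\sigma(\gamma))$, which we also denote by $u$. For a subspace $E\subset V$, set
$$
\Sigma(E):=\Big\{\sum_{(\gamma,\mathbf f)\in\Gamma}\sigma(\gamma)\ :\ \Gamma\text{ is a complement of }E\Big\}\,.
$$
Lemma \ref{lem:weights} reads
\begin{equation}\label{eq:degu}
\deg_u(E)=\min_{\Sigma(0)}u-\min_{\Sigma(E)}u\,.
\end{equation}
In particular, $\sum_{v\in S}\deg_{u_v}(E)=\hgt(\Sigma(E))-\hgt(\Sigma(0))$.

By \eqref{eq:ultra}, \eqref{eq:sigma}, and \eqref{eq:beta}, every nonzero $z\in V$ satisfies
$$
\lambda_\infty(z)\leq\lev_{u_\infty}(z)+\beta\qquad\text{and}\qquad\lambda_p(z)\leq\lev_{u_p}(z)\quad(p\in S)\,.
$$
We apply Lemma \ref{lem:subspace} twice, choosing at each place $v$ a basis that realizes $\deg_{u_v}$. For the space
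$V$, where $\Sigma(V)=\{0\}$, we obtain
\begin{equation}\label{eq:ht0}
\hgt(\Sigma(0))\leq\beta\dim V\leq16\beta D\,.
\end{equation}
For the space $W\subset g\cR$, we obtain
$$
\lambda_\infty(g)\dim W\leq\beta\dim W+\hgt(\Sigma(W))-\hgt(\Sigma(0))\,.
$$
Heights are nonnegative and $\dim W\geq D$, so
\begin{equation}\label{eq:g}
\lambda_\infty(g)\leq\beta+\hgt(\Sigma(W))/D\,.
\end{equation}

\subsubsection{Fourth step: upper bound for $\hgt(\Sigma(W))$}
Let $u(x):=x_1$. By \eqref{eq:degu},
\begin{equation}\label{eq:widthdiff}
\deg_u(W)+\deg_{-u}(W)=\wid_1(\Sigma(W))-\wid_1(\Sigma(0))\,.
\end{equation}
Choose a basis of $nV'$ consisting of $D$ vectors $n\gamma\mathbf y^{\mathbf f}$, with $\gamma\in\Omega^{T-1}$ and
$|\mathbf f|\leq k-1$. Complete it to a basis of $W$ by vectors $m\gamma\mathbf y^{\mathbf f}$ of the same shape. By
\eqref{eq:dims}, at most $\beta D$ vectors are added.

By \eqref{eq:mn}, a vector $z=n\gamma\mathbf y^{\mathbf f}$ is a linear combination of members of our family whose
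$u$-weights all equal $u(\sigma(\gamma))$. Hence $\lev_u(z)+\lev_{-u}(z)\leq0$. For $z=m\gamma\mathbf y^{\mathbf f}$,
the $u$-weights involved lie between $u(\sigma(\gamma))$ and $u(\sigma(\gamma))+1$. Hence
$\lev_u(z)+\lev_{-u}(z)\leq1$. The left-hand side of \eqref{eq:widthdiff} is thus at most $\beta D$, and
$$
\wid_1(\Sigma(W))\leq\wid_1(\Sigma(0))+\beta D\,.
$$
Exchanging $m$ and $n$ gives the same bound for $\wid_2$. By Lemma \ref{lem:width} and \eqref{eq:ht0},
$$
\hgt(\Sigma(W))\leq c_1\hgt(\Sigma(0))+2\beta D\leq(16c_1+2)\beta D\,.
$$
Now \eqref{eq:g} gives $\lambda_\infty(g)\leq(16c_1+3)\beta=(256c_1+48)\sqrt\theta$. This contradicts
\eqref{eq:biggcd} and proves Lemma \ref{lem:key}. \qed

\subsection{End of the proof of Theorem \ref{thm:gcd}}
It remains to treat the primes $p$ that divide exactly one of $a$ and $b$. By symmetry, assume that $p\nmid a$, and
set $e:=\ord_p(m)$. The identity $m=\pm p^e\cdot(|m|/p^e)$ is a $(\langle p\rangle,t)$-decomposition of cost
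$|m|/p^e$ and of size at most $tH$. Since $\kappa(\langle a\rangle,\langle p\rangle)=2$, Theorem \ref{thm:cost} gives
$$
H^\theta\,|m|\,p^{-e}\geq c\,|m|\,(tH)^{-\theta/2}\,.
$$
Hence $p^e\leq H^{2\theta}\leq H^{2\sqrt\theta}$ when $H$ is large. Together with Lemma \ref{lem:key}, this proves
the theorem with $c_0:=c_2+2\,\#S$. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:maingcd}, and of Corollary \ref{coro:simple}}
\label{sec:digits}

We first show that digits lying in long repeats contribute almost nothing to the cost.

\begin{lem}\label{lem:digits}
Let $b\geq2$ and $\delta,\eta\in(0,1]$. There are constants $t$ and $c$ such that every integer $n\geq1$ has a
$(\langle b\rangle,t)$-decomposition of size at most $n$ and of cost at most $c\,n^{1-\rho_b(n,\delta)+\eta}$.
\end{lem}

\begin{proof}
Let $x_1\cdots x_N$ be the expansion of $n$. Set $\rho:=\rho_b(n,\delta)$ and $\eta':=\eta\delta/6$. If $N<1/\eta'$,
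then $n$ is bounded and we use the decomposition $n=1\cdot n$. Otherwise, set $q:=\lfloor\eta'N\rfloor\geq\eta'N/2$.
Cut $\{1,\ldots,N\}$ into consecutive \emph{segments} of length $q$, the last one being possibly shorter. There are at
most $2/\eta'+1$ segments. Call a segment $Q$ a \emph{copy} if the block it carries occurs in
$x_1\cdots x_{\min Q-1}$.

Let $I$ be a repeat with shift $s$, and let $Q\subset I$ be a segment with $\min Q\geq\min I+q$. We claim that $Q$ is a
copy. Let $f$ be the least integer with $fs\geq q$. Since $(f-1)s<q$, the intervals $Q,Q-s,\ldots,Q-(f-1)s$ lie in $I$.
Hence $x_i=x_{i-fs}$ for all $i\in Q$. As $\max Q-fs<\min Q$, the claim follows. So every position of $I$, except
perhaps the first $2q$ and the last $q$, lies in a copy.

Take a minimal family of repeats of length at least $\delta N$ that covers the union of all such repeats. No position
lies in three of these intervals, so the family has at most $2/\delta$ members. The segments that are not copies thus
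have total length at most
\begin{equation}\label{eq:new}
(1-\rho)N+6q/\delta\leq(1-\rho+\eta)N\,.
\end{equation}

We now prove the following by induction on $j$. The word carried by the first $j$ segments is a concatenation of at
most $8^j$ words from a set $\mathcal D_j$, and the total length of the words of $\mathcal D_j$ is at most that of the
segments, among the first $j$, that are not copies. This is clear for $j=0$. If the next segment is not a copy, we add
its block to the set. If it is a copy, we fix an occurrence of its block in the preceding prefix. When an end of this
occurrence falls inside a word of the factorization, we cut that word in two at this point, both in the set and at each
of its appearances in the factorization. A cut does not increase the total length of the set, and it at most doubles the
number of factors. After at most two cuts, the occurrence is a concatenation of consecutive factors, which we append.
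There are now at most $8^{j+1}$ factors.

The final factorization gives $n=\sum_lb^{e_l}y_l$, where $y_l$ is the value of the $l$th factor and zero terms are
omitted. The number of terms is bounded in terms of $\eta'$, and the size is at most $n$. By \eqref{eq:new}, the cost is
at most $b^{(1-\rho+\eta)N}\leq b^2n^{1-\rho+\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\eta\leq1$. Apply Lemma \ref{lem:digits} in each base, and then Theorem \ref{thm:cost} with $H=n$ and with $\eta$
in place of $\eps$. Taking logarithms, we obtain
$$
\sum_{i=1}^r\big(1-\rho_{b_i}(n,\delta)+\eta\big)\geq\kappa-1-\eta-O(1/\log n)\,.
$$
Choosing $\eta<\eps/(r+1)$ proves Part (ii). Part (i) is the case $\kappa=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maingcd}]
Set $c:=c_0\sqrt5$ and $H:=\max(m,n)$. The result is trivial if $5\theta>1$. Otherwise, apply Lemma \ref{lem:digits} to
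$m$ and $n$ with $\eta=\theta$. The product of the two costs is $O(H^{4\theta})$, so it is at most $H^{5\theta}$ when $H$
is large. We conclude by Theorem \ref{thm:gcd}.
\end{proof}

\begin{lem}\label{lem:simple}
If $n$ is $C$-simple in base $b$ and has $N$ digits, then
\begin{equation}\label{eq:rho}
\rho_b(n,\delta)\geq1-(C+1)(\delta+1/N)\,.
\end{equation}
For every $\eta>0$, there are constants $t$ and $c$, depending only on $b$, $C$, and $\eta$, such that every such $n$ has
a $(\langle b\rangle,t)$-decomposition of size at most $n$ and of cost at most $c\,n^\eta$.
\end{lem}

\begin{proof}
Set $\ell:=\lceil\delta N\rceil$. Among the $N-\ell+1$ intervals of length $\ell$, exactly $P_b(n,\ell)$ are not repeats.
Counting the left ends of the others gives $N\rho_b(n,\delta)\geq N-\ell-C\ell$, which implies \eqref{eq:rho}. Since
$n^{1/N}\leq b$, the second assertion follows from Lemma \ref{lem:digits}, applied with sufficiently small parameters.
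\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:simple}]
We have $\kappa=\kappa(\langle a\rangle,\langle b\rangle)>1$. Choose $\delta$ with $2(C+1)\delta<\kappa-1$. If $n$ is
large and $C$-simple in both bases, then \eqref{eq:rho} contradicts Part (ii) of Theorem \ref{thm:main}. This proves (i).
For (ii), choose $\theta\leq1$ with $c_0\sqrt\theta\leq\eps$. Apply Lemma \ref{lem:simple} with $\eta=\theta/3$, and then
Theorem \ref{thm:gcd} with $H=\max(m,n)$.
\end{proof}

\appendix
\section{Integers that are simple in one base}\label{app}

\subsection{The dynamical point of view: invariant sets of integers}
Following \cite{GMR}, a set of nonnegative integers is \emph{$\times b$-invariant} if it is stable under deleting the
first or the last digit in base $b$. A subshift $\mathcal X\subset\{0,\ldots,b-1\}^\N$ defines such a set
$A_b(\mathcal X)$, namely the set of values in base $b$ of its finite words. Let $a$ and $b$ be multiplicatively
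independent, and let $A$ and $B$ be a $\times a$-invariant and a $\times b$-invariant set whose dimensions add up to
less than $1$. By \cite[Theorem B]{GMR}, the set $A\cap B$ has $O(X^\eps)$ elements up to $X$. It is not known whether
$A\cap B$ must be finite. We obtain finiteness for subshifts of linear complexity, that is, with $O(\ell)$ words of
length $\ell$.

\begin{coro}
Let $a,b\geq2$ be multiplicatively independent, and let $\mathcal X$ and $\mathcal Y$ be subshifts of linear complexity
on $a$ and $b$ digits. Then $A_a(\mathcal X)\cap A_b(\mathcal Y)$ is finite.
\end{coro}

\begin{proof}
For some $C$, the positive elements of the intersection are $C$-simple in both bases. Apply Corollary \ref{coro:simple}.
\end{proof}

\begin{rem}
The general question remains open, even for subshifts of zero entropy. Our method uses only repeats whose length is
proportional to that of the expansion, and a word of superlinear complexity may have none.
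\end{rem}

\subsection{The Diophantine point of view: linear forms and $S$-parts}
Schlickewei \cite{Sc90} extended the theorem of Senge and Straus to linear equations between integers with bounded digit
sums in several bases. Theorem \ref{thm:cost} gives a lower bound for such linear forms in $C$-simple integers.

\begin{coro}
Let $k\geq2$, and let $b_1,\ldots,b_k\geq2$ be multiplicatively independent integers. There is $\tau>0$ such that, for
all nonzero integers $a_1,\ldots,a_k$ and every $C\geq1$, the inequality
$$
|a_1n_1+\cdots+a_kn_k|\geq\max(n_1,\ldots,n_k)^\tau
$$
holds for all but finitely many tuples in which each $n_i$ is $C$-simple in base $b_i$. If the bases are pairwise
coprime, any $\tau\in(0,1)$ is allowed.
\end{coro}

\begin{proof}
Let $z$ be the value of the linear form. We treat the tuples whose largest entry is $X:=n_1$, the other cases being
symmetric, and we may assume that $|z|\leq X$. Set $M_1:=\langle b_1\rangle$ and $M_2:=\langle b_2,\ldots,b_k\rangle$.
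The profiles of the bases are linearly independent, so $\kappa:=\kappa(M_1,M_2)>1$. For pairwise coprime bases,
$\kappa=2$. Substitute the decompositions of Lemma \ref{lem:simple} in
$$
a_1n_1=z-a_2n_2-\cdots-a_kn_k\,,
$$
writing each term of $n_i$ exactly $|a_i|$ times. The two sides become decompositions over $M_1$ and $M_2$ with a bounded
number of terms and of size at most $X$. The product of their costs is $O(\max(1,|z|)X^{k\eta})$. By Theorem
\ref{thm:cost}, $\max(1,|z|)\gg X^{\kappa-1-(k+1)\eta}$. Since $\eta$ is arbitrary, every positive $\tau<\kappa-1$ works.
\end{proof}

Finally, let $[n]_S$ be the largest divisor of $n$ composed of primes from a finite set $S$. Power savings for $[n]_S$
when $n$ has small complexity were obtained in \cite{Bu26}. The following bound holds for all integers, and the numbers
$n=b^kp^l$ with $p\in S$ show that its exponent is optimal.

\begin{coro}
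Let $S$ be a nonempty finite set of primes not dividing $b$, let $0<\delta\leq1$, and let $\eps>0$. For every sufficiently
large $n$,
$$
[n]_S\leq n^{1-\rho_b(n,\delta)+\eps}\,.
$$
In particular, $[n]_S\leq n^\eps$ for every sufficiently large $n$ that is $C$-simple in base $b$.
\end{coro}

\begin{proof}
The identity $n=[n]_S\cdot(n/[n]_S)$ is a decomposition of cost $n/[n]_S$ over the monoid generated by $S$. Apply Theorem
\ref{thm:cost}, with $\kappa=2$ and $H=n$, to this decomposition and to the one given by Lemma \ref{lem:digits}. The last
assertion follows from \eqref{eq:rho}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} B. Adamczewski and C. Faverjon, {\it Mahler's method in several variables and finite automata}, Ann. of
Math., to appear; first arXiv version, December 2020.

\bibitem{AS03} J.-P. Allouche and J. Shallit, Automatic sequences, Cambridge University Press, Cambridge, 2003.

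\bibitem{Bi08} Yu. Bilu, {\it The many faces of the Subspace Theorem (after Adamczewski, Bugeaud, Corvaja,
Zannier\ldots)}, S\'eminaire Bourbaki, Ast\'erisque {\bf 317} (2008), 1--38.

\bibitem{Bu26} Y. Bugeaud, {\it On the binary representation of powers of $3$}, preprint 2026, arXiv:2608.23017.

\bibitem{BCZ} Y. Bugeaud, P. Corvaja, and U. Zannier, {\it An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z.
{\bf 243} (2003), 79--84.

\bibitem{BK17} Y. Bugeaud and D. H. Kim, {\it On the expansions of real numbers in two integer bases}, Ann. Inst. Fourier
{\bf 67} (2017), 2225--2235.

\bibitem{CZ02} P. Corvaja and U. Zannier, {\it Finiteness of integral values for the ratio of two linear recurrences},
Invent. Math. {\bf 149} (2002), 431--451.

\bibitem{CZ05} P. Corvaja and U. Zannier, {\it A lower bound for the height of a rational function at $S$-unit points},
Monatsh. Math. {\bf 144} (2005), 203--224.

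\bibitem{Er79} P. Erd\H os, {\it Some unconventional problems in number theory}, Math. Mag. {\bf 52} (1979), 67--70.

\bibitem{Ev84} J.-H. Evertse, {\it On sums of $S$-units and linear recurrences}, Compositio Math. {\bf 53} (1984),
225--244.

\bibitem{EF02} J.-H. Evertse and R. G. Ferretti, {\it Diophantine inequalities on projective varieties}, Int. Math. Res.
Not. (2002), 1295--1330.

\bibitem{Fu70} H. Furstenberg, {\it Intersections of Cantor sets and transversality of semigroups}, in Problems in
Analysis, Princeton Univ. Press, Princeton, 1970, pp. 41--59.

\bibitem{GMR} D. Glasscock, J. Moreira, and F. K. Richter, {\it Additive and geometric transversality of fractal sets in the
integers}, J. Lond. Math. Soc. {\bf 109} (2024); arXiv:2007.05480.

\bibitem{GW20} N. Grieve and J. T.-Y. Wang, {\it Greatest common divisors with moving targets and consequences for linear
recurrence sequences}, Trans. Amer. Math. Soc. {\bf 373} (2020), 8095--8126.

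\bibitem{Le19} A. Levin, {\it Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math.
{\bf 215} (2019), 493--533.

\bibitem{Ma57} K. Mahler, {\it On the fractional parts of the powers of a rational number II}, Mathematika {\bf 4} (1957),
122--124.

\bibitem{RR75} A. Robinson and P. Roquette, {\it On the finiteness theorem of Siegel and Mahler concerning Diophantine
equations}, J. Number Theory {\bf 7} (1975), 121--176.

\bibitem{Sc77} H. P. Schlickewei, {\it The $p$-adic Thue--Siegel--Roth--Schmidt theorem}, Arch. Math. {\bf 29} (1977),
267--270.

\bibitem{Sc90} H. P. Schlickewei, {\it Linear equations in integers with bounded sum of digits}, J. Number Theory {\bf 35}
(1990), 335--344.

\bibitem{SS73} H. G. Senge and E. G. Straus, {\it PV-numbers and sets of multiplicity}, Period. Math. Hungar. {\bf 3}
(1973), 93--100.

\bibitem{Ste26} R. Stephan, {\it Aperiodicity and subword complexity in the binary expansion of powers of three}, preprint
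2026, arXiv:2607.14774.

\bibitem{St80} C. L. Stewart, {\it On the representation of an integer in two different bases}, J. reine angew. Math.
{\bf 319} (1980), 63--72.

\bibitem{Xi21} Z. Xiao, {\it Greatest common divisors for polynomials in almost units and applications to linear recurrence
sequences}, arXiv:2110.01751.

\end{thebibliography}
\end{document}
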